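\documentclass[final,times]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, breaklinks=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\dd}{{\mathrm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}

\journal{}

\begin{document}

\begin{frontmatter}

\title{A short proof of the asymptotic expansion for the expected number of real zeros of random polynomials spanned by OPUC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \( \mu \) be a conjugate-symmetric measure on the unit circle with a positive analytic density, and let \( \varphi_0,\varphi_1,\ldots \) be its orthonormal polynomials. Aljubran and Yattselev proved that the mean number \( \E_n(\mu) \) of real zeros of \( \sum_{i=0}^n\eta_i\varphi_i(z) \), with independent standard Gaussian \( \eta_i \), satisfies
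\[
\E_n(\mu) \sim \frac2\pi\log(n+1) + A_0 + \sum_{p=1}^\infty A_p^\mu(n+1)^{-p},
\]
where \( A_0 \) is an explicit universal constant. The case of arclength is due to Wilkins. We give a short self-contained proof. After an exponential change of variable, we replace \( 1/(n+1) \) in the Kac--Rice integrand by a complex parameter. One elementary bound, combined with Cauchy's inequalities, then yields the expansion to all orders.
\end{abstract}

\end{frontmatter}

\section{Introduction and Main Results}

The problem of counting real zeros of random polynomials goes back to the 1930s; see \cite{BRS} for its early development. For polynomials \( \eta_0+\eta_1z+\cdots+\eta_nz^n \) with independent standard real Gaussian coefficients, Kac \cite{Kac43} expressed the mean number \( \E_n \) of real zeros as an integral and deduced that it grows like \( (2/\pi)\log n \). Wilkins \cite{Wilk88} refined this to a complete expansion
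\begin{equation}
\label{Wilkins}
\E_n \sim \frac2\pi\log(n+1) + \sum_{p=0}^\infty A_p(n+1)^{-p}.
\end{equation}
Edelman and Kostlan \cite[Theorem~3.1]{EdKos95} gave a version of Kac's integral in which the monomials are replaced by real differentiable functions \( f_0,\ldots,f_n \). The mean number of zeros in a measurable subset of \( \R \) is then the integral over this set of
\[
\rho_n(x) = \frac1\pi\left(\partial_x\partial_y\log K(x,y)\big|_{y=x}\right)^{1/2}, \quad K(x,y) := \sum_{i=0}^nf_i(x)f_i(y).
\]

This note deals with orthogonal polynomials on the unit circle \( \T \) (OPUC). Let \( \mu \) be a probability measure on \( \T \) that has infinite support and is invariant under conjugation. Its orthonormal polynomials \( \varphi_i \), taken with positive leading coefficients, are real on \( \R \). With \( \eta_i \) as above, put
\begin{equation}
\label{random-opuc}
P_n(z) := \sum_{i=0}^n\eta_i\varphi_i(z).
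\end{equation}
Throughout, \( m:=n+1 \) and \( \varphi_m^*(z):=z^m\varphi_m(1/z) \). The zeros of \( \varphi_m \) lie in the open unit disk \cite[Theorem~1.7.1]{Simon1}, so \( b_m:=\varphi_m/\varphi_m^* \) is a finite Blaschke product. For \( f_i=\varphi_i \), the Christoffel--Darboux formula \cite[Theorem~2.2.7]{Simon1} reads
\[
K(x,y) = \varphi_m^*(x)\varphi_m^*(y)\frac{1-b_m(x)b_m(y)}{1-xy}.
\]
Differentiating the logarithm gives the formula of Yattselev and Yeager \cite[Theorem~1.1]{YY}:
\begin{equation}
\label{intensity}
\rho_n(x) = \frac1\pi\frac{\sqrt{1-h_m^2(x)}}{|1-x^2|}, \quad h_m(x) := \frac{(1-x^2)b_m^\prime(x)}{1-b_m^2(x)}.
\end{equation}
Starting from \eqref{intensity}, we reprove the following extension of \eqref{Wilkins}, due to Aljubran and Yattselev \cite[Theorem~1]{AY19}.

\begin{theorem}
\label{thm:1}
Suppose in addition that \( \dd\mu(\xi)=\mu^\prime(\xi)|\dd\xi| \), where \( \mu^\prime \) is holomorphic and zero-free in a neighborhood of \( \T \). Denote by \( \E_n(\mu) \) the expected number of real zeros of \eqref{random-opuc}. There are real numbers \( A_p^\mu \), \( p\geq1 \), such that for every integer \( N\geq1 \)
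\begin{equation}
\label{main}
\E_n(\mu) = \frac2\pi\log(n+1) + A_0 + \sum_{p=1}^{N-1}A_p^\mu(n+1)^{-p} + \OO_N\left((n+1)^{-N}\right)
\end{equation}
as \( n\to\infty \). Here, with \( f(t):=\sqrt{1-t^2/\sinh^2t} \),
\[
A_0 = \frac2\pi\left(\log2 + \int_0^1\frac{f(t)}t\dd t + \int_1^\infty\frac{f(t)-1}t\dd t\right).
\]
For each \( p\geq1 \), the coefficient \( A_p^\mu \) is a non-constant function of \( \mu \).
\end{theorem}

The proof in \cite{AY19}, the only one we know of, builds on lemmas of Wilkins, estimates from \cite{YY}, and the Riemann--Hilbert asymptotics of \cite{MFMLS06}. It substitutes \( x=1-t/m \), expands the constituents of the integrand one by one with explicit remainders, and checks a cancellation at \( t=0 \) in every order through identities for sums over partitions. A similar scheme is applied to Geronimus polynomials in \cite{AY21}.

We keep the scale \( 1/m \) and the reduction to \( (0,1) \) used in \cite{AY19}, and we remove the logarithm by subtracting an indicator function, as in the proof of \cite[Theorem~2.2]{EdKos95}. The order-by-order computations are avoided as follows. In the standard variable \( s=-\log x \), the symmetry \( h_m(1/x)=h_m(x) \), which also appears in \cite[Lemma~6]{AY19}, becomes evenness. This produces the cancellation at \( t=0 \) before anything is expanded, even when \( 1/m \) is replaced by a complex number \( \varepsilon \). The integrand is therefore a bounded holomorphic function of \( \varepsilon \), and Cauchy's inequalities control all the coefficients and remainders at once. The error in the asymptotics of \( \varphi_m \) is absorbed into the same holomorphic function.

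\section{Auxiliary Estimates}

Implied constants may depend on \( \mu \) but never on \( m \). Since \( \mu^\prime \) is positive and conjugate-symmetric on \( \T \), the Laurent series of its logarithm has the form
\[
\log\mu^\prime(z) = \ell_0 + L(z) + L(1/z), \quad L(z) := \sum_{k=1}^\infty\ell_kz^k,
\]
with real \( \ell_k \). In particular, \( \mu^\prime=e^{\ell_0}|e^L|^2 \) on \( \T \). Fix \( r>1 \) such that \( L \) is holomorphic in a neighborhood of \( \{|z|\leq r^2\} \).

Let \( \Phi_m \) be the monic multiple of \( \varphi_m \) and \( \Phi_m^*(z):=z^m\Phi_m(1/z) \). The first lemma is Szeg\H{o}'s asymptotic formula with a geometric rate. It is classical, cf.\ \cite[Section~7.1]{Simon1} and \cite{MFMLS06}, and we include the standard projection argument.

\begin{lemma}
\label{lem:2}
Uniformly for \( |z|\leq r \), we have \( \Phi_m^*(z) = e^{-L(z)}+\OO(r^{-m}) \).
\end{lemma}
\begin{proof}
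Both \( \Phi_m^* \) and \( e^{-L} \) are orthogonal to \( z,\ldots,z^m \) in \( L^2(\mu) \), because for \( 1\leq k\leq m \)
\[
\int_\T\xi^k\overline{\Phi_m^*}\,\dd\mu = \int_\T\Phi_m\overline{\xi^{m-k}}\,\dd\mu = 0, \qquad \int_\T\xi^k\overline{e^{-L}}\,\dd\mu = e^{\ell_0}\int_\T\xi^ke^L|\dd\xi| = 0.
\]
The \( k \)-th Taylor coefficient of \( e^{-L} \) is \( \OO(r^{-2k}) \). Let \( T \) be its Taylor polynomial of order \( m \). As \( Q:=\Phi_m^*-T \) is a linear combination of \( z,\ldots,z^m \), we have \( \|Q\|^2=\langle Q,e^{-L}-T\rangle \) in \( L^2(\mu) \), whence
\[
\|Q\| \leq \|e^{-L}-T\| = \OO(r^{-2m}).
\]
Since \( \mu^\prime \) is bounded away from zero on \( \T \), the coefficients of \( Q \) are uniformly \( \OO(r^{-2m}) \). Summing geometric series shows that \( Q \) and \( e^{-L}-T \) are both \( \OO(r^{-m}) \) for \( |z|\leq r \).
\qed\end{proof}

Set \( a:=\log r \) and \( g(s):=L(e^s)-L(e^{-s}) \). The function \( g \) is odd, holomorphic, and bounded in the disk \( |s|<a \).

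\begin{lemma}
\label{lem:3}
The functions \( h_m \) tend to zero geometrically fast on every compact subset of \( (-1,1) \). Moreover, for large \( m \) there are odd holomorphic functions \( g_m=g+\OO(r^{-m}) \) in \( |s|<a \) such that
\begin{equation}
\label{hm}
h_m(e^{-s}) = \frac{(m+g_m^\prime(s))\sinh s}{\sinh(ms+g_m(s))}, \quad 0<s<a.
\end{equation}
\end{lemma}
\begin{proof}
For large \( m \), Lemma~\ref{lem:2} allows us to write \( \Phi_m^*=e^{-L_m} \) in \( |z|<r \), where \( L_m=L+\OO(r^{-m}) \) is holomorphic. Hence
\[
b_m(z) = z^m\frac{\Phi_m^*(1/z)}{\Phi_m^*(z)} = z^me^{L_m(z)-L_m(1/z)}, \quad 1/r<|z|<r.
\]
For any \( q\in(1/r,1) \) this gives \( b_m=\OO(q^m) \) on \( |z|=q \). By Cauchy's formula, \( b_m \) and \( b_m^\prime \) are \( \OO(q^m) \) on compact subsets of \( |z|<q \), which proves the first claim. Next, put \( g_m(s):=L_m(e^s)-L_m(e^{-s}) \) and \( u(s):=ms+g_m(s) \). For \( x=e^{-s} \) we have \( b_m(x)=e^{-u(s)} \), so that
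\[
1-x^2 = 2x\sinh s, \qquad 1-b_m^2 = 2b_m\sinh u, \qquad xb_m^\prime = u^\prime b_m.
\]
Inserting these into the definition of \( h_m \) gives \eqref{hm}.
\qed\end{proof}

We now write \( s=\varepsilon t \) and replace \( 1/m \) by \( \varepsilon \) in \eqref{hm}. For \( t>0 \), complex \( \varepsilon \), and an odd holomorphic function \( \gamma \), define
\begin{align*}
H(t,\varepsilon;\gamma) & := \frac{\sinh\varepsilon t}{\varepsilon}\,\frac{1+\varepsilon\gamma^\prime(\varepsilon t)}{\sinh(t+\gamma(\varepsilon t))}, \\
F(t,\varepsilon;\gamma) & := \frac\varepsilon{\sinh\varepsilon t}\left(\sqrt{1-H^2(t,\varepsilon;\gamma)}-\chi(t)\right).
\end{align*}
Here \( \chi \) is the indicator of \( (1,\infty) \), the root is principal, and \( \varepsilon^{-1}\sinh\varepsilon t \) means \( t \) when \( \varepsilon=0 \). The next lemma is the key estimate.

\begin{lemma}
\label{lem:4}
For every \( M>0 \) there are \( C>0 \) and \( 0<\delta<\min\{1,a/2\} \) with the following property. Let \( \gamma \) be odd and holomorphic in \( |s|<a \), with \( |\gamma|\leq M \). If \( t>0 \) and \( |\varepsilon|\leq R_t:=\delta/\max\{1,t\} \), then
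\[
\sinh(t+\gamma(\varepsilon t))\neq0, \qquad \mathrm{Re}\big(1-H^2(t,\varepsilon;\gamma)\big)>0, \qquad |F(t,\varepsilon;\gamma)|\leq Ce^{-t}.
\]
\end{lemma}
\begin{proof}
In this proof the implied constants depend only on \( a \) and \( M \). Put \( s:=\varepsilon t \), \( \tau:=\min\{1,t\} \), and \( c:=\gamma^\prime(0)=\OO(1) \). Then \( |\varepsilon|\leq\delta \) and \( |s|\leq\delta\tau \). By the addition formula for \( \sinh \),
\begin{equation}
\label{factor}
H = \frac t{\sinh t}\cdot\frac{\sinh s}s\cdot\frac{1+\varepsilon\gamma^\prime(s)}{\cosh\gamma(s)+(s\coth t)\,s^{-1}\sinh\gamma(s)}.
\end{equation}
The functions \( s^{-1}\sinh s \), \( \gamma^\prime(s) \), \( \cosh\gamma(s) \), and \( s^{-1}\sinh\gamma(s) \) are even. By Cauchy's inequalities they differ by \( \OO(|s|^2) \) from their values \( 1,c,1,c \) at the origin. Also, \( 0\leq t\coth t-1\leq t\tau \), so \( s\coth t=\varepsilon+\OO(|s|\tau) \). Thus the numerator and the denominator of the last fraction in \eqref{factor} both equal \( 1+c\varepsilon+\OO(\delta\tau^2) \). If \( \delta \) is small, the denominator does not vanish and
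\[
H = \frac t{\sinh t}\left(1+\OO(\delta\tau^2)\right), \qquad 1-H^2 = f^2(t)+\OO(\delta\tau^2).
\]
The ratio \( f^2(t)/\tau^2 \) lies between two positive constants, as it is positive and continuous with limits \( 1/3 \) at zero and \( 1 \) at infinity. After decreasing \( \delta \), we obtain \( \mathrm{Re}(1-H^2)>0 \) and \( 1-H^2=\OO(\tau^2) \).

Finally, \( \varepsilon/\sinh s=\OO(1/t) \). For \( t\leq1 \) it follows that \( F=\OO(1) \). For \( t>1 \) we have \( |\sqrt{1-H^2}-1|\leq|H|^2 \), because the root has positive real part, and so \( F=\OO(te^{-2t}) \).
\qed\end{proof}

\section{Proof of Theorem~\ref{thm:1}}

Denote by \( \E_n^+(\mu) \) the expected number of positive zeros of \( P_n \). The measure \( \dd\sigma(\xi):=\mu^\prime(-\xi)|\dd\xi| \) also satisfies the hypotheses of the theorem, and its orthonormal polynomials are \( (-1)^i\varphi_i(-z) \). Since the \( \eta_i \) are independent and symmetric, and \( P_n(0)\neq0 \) almost surely,
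\begin{equation}
\label{reflection}
\E_n(\mu) = \E_n^+(\mu)+\E_n^+(\sigma).
\end{equation}
From \( b_m(1/x)=1/b_m(x) \) we get \( h_m(1/x)=h_m(x) \). Therefore \eqref{intensity} gives
\begin{equation}
\label{positive}
\pi\E_n^+(\mu) = 2\int_0^1\frac{\sqrt{1-h_m^2(x)}}{1-x^2}\dd x = \int_0^\infty\frac{\sqrt{1-h_m^2(e^{-s})}}{\sinh s}\dd s.
\end{equation}

Take \( C \) and \( \delta \) from Lemma~\ref{lem:4} with \( M:=1+\sup_{|s|<a}|g(s)| \). Then \( F(t,\varepsilon;g) \) is holomorphic in \( |\varepsilon|<R_t \) and real for real \( \varepsilon \). By Cauchy's inequalities,
\begin{equation}
\label{Fp}
F(t,\varepsilon;g) = \sum_{p=0}^\infty F_p(t)\varepsilon^p, \qquad |F_p(t)|\leq Ce^{-t}R_t^{-p}.
\end{equation}
The functions \( F_p \) are continuous for \( t\neq1 \), so \( I_p^\mu:=\int_0^\infty F_p(t)\dd t \) are well-defined real numbers.

\begin{lemma}
\label{lem:5}
For every integer \( N\geq1 \),
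\[
\pi\E_n^+(\mu) = \log\coth\frac1{2m} + \sum_{p=0}^{N-1}I_p^\mu m^{-p} + \OO_N\big(m^{-N}\big).
\]
\end{lemma}
\begin{proof}
Let \( m>2/\delta \) be so large that Lemma~\ref{lem:3} applies and \( m^N|g_m-g|\leq1 \) in \( |s|<a \). Subtract from \eqref{positive} the identity
\[
\log\coth\frac1{2m} = \int_0^\infty\frac{\chi(ms)}{\sinh s}\dd s.
\]
For \( s\geq\delta/2 \), the integrands differ by at most \( h_m^2(e^{-s})/\sinh s \). By Lemma~\ref{lem:3}, applied on \( [0,e^{-\delta/2}] \), this range makes a geometrically small contribution. For \( s<\delta/2 \), we use \eqref{hm} and substitute \( s=t/m \). The result is
\begin{equation}
\label{truncated}
\pi\E_n^+(\mu) = \log\coth\frac1{2m} + \int_0^{\delta m/2}F(t,1/m;g_m)\dd t + \OO_N\big(m^{-N}\big).
\end{equation}

Fix \( m \) and \( t\in(0,\delta m/2) \), and set
\[
\Psi(\varepsilon) := F(t,\varepsilon;\gamma_\varepsilon), \qquad \gamma_\varepsilon := g+(m\varepsilon)^N(g_m-g).
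\]
For \( |\varepsilon|\leq1 \) the function \( \gamma_\varepsilon \) is odd and bounded by \( M \). Hence, by Lemma~\ref{lem:4}, \( \Psi \) is holomorphic and bounded by \( Ce^{-t} \) in \( |\varepsilon|<R_t \). Moreover, \( F(t,\varepsilon;\gamma) \) is a holomorphic function of the three numbers \( \varepsilon \), \( \gamma(\varepsilon t) \), \( \varepsilon\gamma^\prime(\varepsilon t) \) near \( (0,0,0) \), and replacing \( g \) by \( \gamma_\varepsilon \) changes them by \( \OO(|\varepsilon|^N) \). Thus the first \( N \) Taylor coefficients of \( \Psi \) are \( F_0(t),\ldots,F_{N-1}(t) \). Since \( \gamma_{1/m}=g_m \) and \( 1/m\leq R_t/2 \), Cauchy's inequalities for the remaining coefficients give
\[
\left|F(t,1/m;g_m)-\sum_{p=0}^{N-1}F_p(t)m^{-p}\right| \leq Ce^{-t}\sum_{p=N}^\infty(mR_t)^{-p} \leq 2Ce^{-t}\left(\frac{1+t}{\delta m}\right)^N.
\]
The integral of the right-hand side over \( t>0 \) is \( \OO_N(m^{-N}) \). By \eqref{Fp}, the integrals of \( F_0,\ldots,F_{N-1} \) over \( t>\delta m/2 \) are geometrically small. The lemma now follows from \eqref{truncated}.
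\qed\end{proof}

\begin{lemma}
\label{lem:6}
Expansion \eqref{main} is valid with \( A_p^\mu:=(2k_p+I_p^\mu+I_p^\sigma)/\pi \), where \( k_p \) are the Taylor coefficients at the origin of \( \log\big((\varepsilon/2)\coth(\varepsilon/2)\big) \).
\end{lemma}
\begin{proof}
We have
\[
\log\coth\frac1{2m} = \log m+\log2+\sum_{p=1}^{N-1}k_pm^{-p}+\OO_N\big(m^{-N}\big).
\]
For both \( \mu \) and \( \sigma \), the definition of \( F \) gives \( F_0(t)=(f(t)-\chi(t))/t \), and so \( \log2+I_0^\mu=\log2+I_0^\sigma=\pi A_0/2 \). It remains to apply Lemma~\ref{lem:5} to both terms in \eqref{reflection}.
\qed\end{proof}

The expansion is now proved. The last sentence of Theorem~\ref{thm:1} follows from one family of examples.

\begin{lemma}
\label{lem:7}
Let \( \mu^\prime(\xi) \) be proportional to \( \exp\big(\lambda(\xi^2+\xi^{-2})/4\big) \), \( \lambda\in\R \). For every \( p\geq1 \), the coefficient \( A_p^\mu \) is a polynomial in \( \lambda \) of degree exactly \( p \).
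\end{lemma}
\begin{proof}
Here \( \sigma=\mu \) and \( g(s)=(\lambda/2)\sinh2s \). For fixed \( t \), we may regard \( F(t,\varepsilon;g) \) as a holomorphic function of \( \varepsilon \) and \( v:=\lambda\varepsilon \) near \( (0,0) \), whose value at \( (0,v) \) is \( (f(t+vt)-\chi(t))/t \). Hence \( F_p(t) \) is a polynomial in \( \lambda \) of degree at most \( p \), in which \( \lambda^p \) has coefficient \( t^{p-1}f^{(p)}(t)/p! \). All its coefficients are integrable in \( t \), by interpolation at \( p+1 \) values of \( \lambda \). The function \( f \) is smooth on \( [0,\infty) \) and its derivatives decay exponentially. Integration by parts therefore shows that the coefficient of \( \lambda^p \) in \( I_p^\mu \) is
\[
\frac1{p!}\int_0^\infty t^{p-1}f^{(p)}(t)\dd t = \frac{(-1)^{p-1}}p\int_0^\infty f^\prime(t)\dd t = \frac{(-1)^{p-1}}p,
\]
which is not zero.
\qed\end{proof}

\small

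\begin{thebibliography}{9}

\bibitem{BRS}
A.~T. Bharucha-Reid, M.~Sambandham, Random Polynomials, Academic Press, Orlando, FL, 1986.

\bibitem{Kac43}
M.~Kac, On the average number of real roots of a random algebraic equation, Bull. Amer. Math. Soc. 49 (1943) 314--320.

\bibitem{Wilk88}
J.~E. Wilkins, Jr., An asymptotic expansion for the expected number of real zeros of a random polynomial, Proc. Amer. Math. Soc. 103 (1988) 1249--1258.

\bibitem{EdKos95}
A.~Edelman, E.~Kostlan, How many zeros of a random polynomial are real?, Bull. Amer. Math. Soc. (N.S.) 32 (1995) 1--37.

\bibitem{Simon1}
B.~Simon, Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory, Amer. Math. Soc. Colloq. Publ., vol.~54, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{YY}
M.~L. Yattselev, A.~Yeager, Zeros of real random polynomials spanned by OPUC, Indiana Univ. Math. J. 68 (2019) 835--856, arXiv:1711.07852.

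\bibitem{AY19}
H.~Aljubran, M.~L. Yattselev, An asymptotic expansion for the expected number of real zeros of real random polynomials spanned by OPUC, J. Math. Anal. Appl. 469 (2019) 428--446, arXiv:1809.04948.

\bibitem{MFMLS06}
A.~Mart\'inez-Finkelshtein, K.~T.-R. McLaughlin, E.~B. Saff, Szeg\H{o} orthogonal polynomials with respect to an analytic weight: canonical representation and strong asymptotics, Constr. Approx. 24 (2006) 319--363.

\bibitem{AY21}
H.~Aljubran, M.~L. Yattselev, An asymptotic expansion for the expected number of real zeros of Kac--Geronimus polynomials, Rocky Mountain J. Math. 51 (2021) 1171--1188, arXiv:2012.15055.

\end{thebibliography}

\end{document}
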